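\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local means of arithmetical functions]
{Short proofs of the Voronoi formula and the oscillation theorem for local means of arithmetical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau, Liu and Wu obtained a Voronoi-type formula for smooth local means of the coefficients of a Dirichlet series with a functional equation, and showed that these means oscillate in short intervals. We give short proofs of both theorems under the same hypotheses. The formula comes from two terms of Stirling's series on one vertical line, and the oscillation from a repeated moving average. The constants in the oscillation theorem are explicit and independent of the weight. We also remove the side conditions from their bound for the gaps between the exponents.
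\end{abstract}

\subjclass[2020]{11M41, 11F66, 11N37}
\keywords{Local weighted mean, Voronoi formula, sign changes}
\maketitle

\section{Introduction and main results}

When a Dirichlet series $\sum_n a_n\lambda_n^{-s}$ satisfies a functional equation with gamma factors, averages of its coefficients can be expanded in series of Voronoi type. For Riesz means the general theory goes back to Chandrasekharan and Narasimhan \cite{CN62}. Lau, Liu and Wu \cite{LLW} treated smooth means over intervals of length about $x^{1-1/(2A)}$, where $2A$ is the degree of the functional equation. Their main results are a Voronoi-type formula and an oscillation theorem, the latter obtained by the method of Heath-Brown and Tsang \cite{HBT}. These yield sign changes of the coefficients of automorphic $L$-functions without an Euler product or a Rankin--Selberg estimate, both of which enter other approaches such as \cite{LNW}.

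We reprove the two theorems, with one simplification for each. In \cite{LLW} the quotient of gamma factors is expanded in a factorial series of arbitrary length, because the convergence of the dual sum of remainders is gained from the number of terms. We let the weight supply this convergence. For means of the above length, working far to the right costs only a constant factor. Two terms of Stirling's formula therefore suffice for every functional equation, and the whole estimate takes place on one line. For the oscillation theorem, \cite{LLW} truncates the Voronoi series and integrates it against a modulated Fej\'er kernel, which involves several interdependent parameters. We simply average the series a fixed number of times, after which its first term outweighs all the others.

The tools are classical. The comparison of a quotient of gamma factors with one gamma function times a cosine appears in \cite[Lemma 1]{CN63} and \cite{LLW}; see Miller \cite{Mi} and Qi \cite{Qi} for the Voronoi transform on $GL_m$. That repeated integration favours the lowest frequency is familiar from the Sturm--Hurwitz theorem. For arguments of this kind about arithmetical error terms, see Steinig \cite{St}, Kaczorowski \cite{Ka} and Ivi\'c \cite{Iv}. Our proofs of Theorems \ref{thm1}--\ref{thm3} quote only Mellin inversion, the Phragm\'en--Lindel\"of principle, and the formulas \eqref{stirling} and \eqref{cahen}.

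\subsection{Assumptions}

We keep the hypotheses and notation of \cite{LLW}. Let $a_n,b_n\in\C$ with $a_1b_1\ne0$, and let $\{\lambda_n\}$, $\{\mu_n\}$ be unbounded, strictly increasing sequences of positive numbers.
\begin{enumerate}
\item[(A1)] For some $\sigma^*>0$, both $\phi(s):=\sum_{n\ge1}a_n\lambda_n^{-s}$ and $\psi(s):=\sum_{n\ge1}b_n\mu_n^{-s}$ are absolutely convergent when $\re s\ge\sigma^*$.
\item[(A2)] We have $\Delta(s)\phi(s)=\omega\widetilde\Delta(1-s)\psi(1-s)$, where $|\omega|=1$ and
$$
\Delta(s):=\prod_{\nu=1}^d\Gamma(\alpha_\nu s+\beta_\nu),\qquad
\widetilde\Delta(s):=\prod_{\nu=1}^d\Gamma(\alpha_\nu s+\widetilde\beta_\nu)
$$
with $\alpha_\nu>0$ and $\beta_\nu,\widetilde\beta_\nu\in\C$.
\item[(A3)] The product $\Delta(s)\phi(s)$ is meromorphic on $\C$, its poles lie in a disc $|s|<R$, and it tends to $0$ as $|\im s|\to\infty$, uniformly in each vertical strip.
\end{enumerate}
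Let $A$, $B$, $\widetilde B$ be the sums of the $\alpha_\nu$, $\beta_\nu$, $\widetilde\beta_\nu$ respectively, and put
\begin{gather*}
h:=\prod_{\nu=1}^d\Big(\frac{2A}{\alpha_\nu}\Big)^{2\alpha_\nu},\qquad
e_0:=\sqrt{\frac2\pi}\,\prod_{\nu=1}^d\Big(\frac{2A}{\alpha_\nu}\Big)^{\alpha_\nu+\beta_\nu-\widetilde\beta_\nu},\\
a:=\frac1{4A}-\frac12-\frac{B-\widetilde B}{2A}=-\vartheta+\ii\xi,\qquad
k:=\frac d2-\frac14-\frac{A+B+\widetilde B}2=\kappa+\ii\eta,
\end{gather*}
with $\vartheta,\xi,\kappa,\eta$ real. We also write $\rho_n:=(h\mu_n)^{1/(2A)}$.

\subsection{Set-up and results}

Fix a smooth function $\varphi_0$ with support in $[-1,1]$ such that $0\le\varphi_0\le1$ and $1\le\int\varphi_0\le2$. Fix $\delta>0$, and for large $X$ put
$$
L:=\delta^{-1}X^{1/(2A)}\ge2,\qquad \varphi(u):=\varphi_0((u-1)L).
$$
Write $\widehat g(s):=\int_0^\infty g(u)u^{s-1}\dd u$ for the Mellin transform. The local mean, with its polar part removed, is
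$$
S_\varphi(x):=\sum_{n\ge1}a_n\varphi\Big(\frac{\lambda_n}x\Big)-M_\varphi(x),\qquad
M_\varphi(x):=\frac1{2\pi\ii}\int_{|s|=R}\phi(s)\widehat\varphi(s)x^s\dd s.
$$

The first result is \cite[Theorem 1]{LLW}, where it is stated for $X\le x\le4X$.

\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A3)}. For all $x\ge X$ we have
$$
S_\varphi(x)=\frac{\omega e_0}{2Ah}(hx)^{1-\vartheta+\ii\xi}S_{\varphi,0}(x)+O\big(L^{-1}x^{1-\vartheta-1/(2A)}\big)
$$
and $S_\varphi(x)\ll x^{1-\vartheta}L^{-1}$, where
$$
S_{\varphi,0}(x):=\sum_{n\ge1}b_n\mu_n^{a}\int_0^\infty\varphi(u)u^{a}\cos\big((h\mu_nxu)^{1/(2A)}+k\pi\big)\dd u.
$$
The implied constants depend only on $\varphi_0$, $\delta$ and the data in {\rm(A1)} and {\rm(A2)}.
\end{theorem}

By (A1) and dominated convergence, we may fix an integer $N\ge1$ such that
\begin{equation}\label{N}
\sum_{n\ge2}\frac{|b_n|}{\mu_n^{\vartheta}}\Big(\frac{\rho_1}{\rho_n}\Big)^{N}\le\frac{|b_1|}{4\mu_1^{\vartheta}}.
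\end{equation}
Put
$$
c_0:=\frac{2\pi A(N+3)}{\rho_1},\qquad
c_1:=\frac{|b_1|}{12A(h\mu_1)^{\vartheta}}\Big(\frac2\pi\Big)^N,\qquad
\varsigma:=\frac{\omega e_0b_1}{|b_1|}.
$$
These constants depend on neither $\varphi_0$ nor $\delta$. The next result contains \cite[Theorem 2]{LLW}.

\begin{theorem}\label{thm2}
Assume {\rm(A1)--(A3)} and let $0<\delta\le2A/\rho_1$. For every sufficiently large $X$ there are $x_+,x_-\in[X,X+c_0X^{1-1/(2A)}]$ such that
$$
\pm\re\bigg(\varsigma^{-1}\frac{S_\varphi(x_\pm)}{(\mu_1hx_\pm)^{\ii\xi}}\bigg)>c_1X^{1-\vartheta}L^{-1}.
$$
\end{theorem}

The same argument bounds the gaps between the $\lambda_n$. In \cite[Theorem 3]{LLW} the bound below is proved for $2A<1$ under one of three further conditions on the poles of $\phi$.

\begin{theorem}\label{thm3}
Assume {\rm(A1)--(A3)}. For every sufficiently large $X$ there is an $n$ with $a_n\ne0$ and $|\lambda_n-X|\ll X^{1-1/(2A)}$. In particular, $\lambda_{n+1}-\lambda_n\ll\lambda_n^{1-1/(2A)}$.
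\end{theorem}

\section{Applications}

Sign changes of the coefficients follow as in \cite[Section 2]{LLW}.

\begin{theorem}\label{thm4}
Assume {\rm(A1)--(A3)}, and suppose that $\phi$ is entire and the $a_n$ are real. There is a constant $c$ such that, for all large $X$, the $a_n$ with $|\lambda_n-X|\le cX^{1-1/(2A)}$ take both signs.
\end{theorem}

\begin{proof}
Here $M_\varphi=0$ and $S_\varphi$ is real. Since $x_\pm/X\to1$ and $S_\varphi(x_\pm)\ll X^{1-\vartheta}L^{-1}$, Theorem \ref{thm2} gives
$$
\pm S_\varphi(x_\pm)\re\big(\varsigma^{-1}(\mu_1hX)^{-\ii\xi}\big)>0
$$
for large $X$. Hence $S_\varphi(x_+)$ and $S_\varphi(x_-)$ have opposite signs. The weight $\varphi(\lambda_n/x_\pm)$ is nonnegative and vanishes unless $|\lambda_n-x_\pm|\le x_\pm/L$, so the result follows.
\end{proof}

For example, let $\Pi$ be a self-contragredient unitary cuspidal representation of $GL_m(\mathbb A_{\mathbb Q})$ with $m\ge2$. Its $L$-function is entire and has real coefficients. By the theory of Godement and Jacquet \cite{GJ}, it satisfies (A1)--(A3) with $2A=m$ and with $\lambda_n=\mu_n$ proportional to $n$. Applying Theorem \ref{thm4} to disjoint intervals gives $\gg_\Pi x^{1/m}$ sign changes among the first $x$ coefficients, which is \cite[Theorem 4]{LLW}. Theorem \ref{thm4} applies in the same way to the half-integral weight and Siegel forms of \cite[Theorem 5]{LLW}, under the hypotheses made there.

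\section{Preparation}

Fix an integer $r\ge2$ so large that $\sigma:=\vartheta+r/(2A)$ exceeds $1$, $\sigma^*$ and the real part of every pole of $\widetilde\Delta$. Put
$$
z:=2A(s+a),\qquad H(z):=h^s\,\frac{\widetilde\Delta(s)}{\Delta(1-s)}.
$$
The line $\re s=\sigma$ corresponds to $\re z=r$.

\begin{lemma}\label{lem1}
There is a constant $e_1$ such that, on the line $\re z=r$,
$$
H(z)=\big\{e_0\Gamma(z)+e_1\Gamma(z-1)\big\}\cos\big(\tfrac12\pi z+k\pi\big)+O\big(|z|^{r-5/2}\big).
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $|\im s|$ is large. Stirling's formula \cite[\S13.6]{WW} states that, for fixed $\beta\in\C$ and $|\zeta|\to\infty$ with $|\arg\zeta|\le\frac34\pi$,
\begin{equation}\label{stirling}
\Gamma(\zeta+\beta)=\sqrt{2\pi}\,\zeta^{\zeta+\beta-1/2}\ee^{-\zeta}\big\{1+C_\beta\zeta^{-1}+O(|\zeta|^{-2})\big\}.
\end{equation}
Write $P\approx Q$ if $P/Q=1+C/s+O(|s|^{-2})$ on our line for some constant $C$. This relation respects products and quotients. Let $\pm$ be the sign of $\im s$, so that $\log(-s)=\log s\mp\ii\pi$. By \eqref{stirling},
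$$
\frac{\Gamma(\alpha_\nu s+\widetilde\beta_\nu)}{\Gamma(\alpha_\nu(1-s)+\beta_\nu)}
\approx(\alpha_\nu s)^{2\alpha_\nu s+\widetilde\beta_\nu-\beta_\nu-\alpha_\nu}\,\ee^{-2\alpha_\nu s}\,\ee^{\mp\ii\pi(\alpha_\nu s-\alpha_\nu-\beta_\nu+1/2)}.
$$
Multiply over $\nu$. The definitions of $a$ and $k$ give
$$
2As+\widetilde B-B-A=z-\tfrac12,\qquad As-A-B+\tfrac12d=\tfrac12z+k,
$$
and those of $h$ and $e_0$ then give
$$
H(z)\approx\sqrt{\frac\pi2}\,e_0\,(2As)^{z-1/2}\ee^{-2As}\,\ee^{\mp\ii\pi(z/2+k)}
\approx e_0\Gamma(z)\cos\big(\tfrac12\pi z+k\pi\big).
$$
The last step uses \eqref{stirling} with $\zeta=2As$ and $\beta=2Aa$. The lemma follows, since $1/s=2A/(z-1)+O(|z|^{-2})$ and $\Gamma(z)\cos(\frac12\pi z+k\pi)\ll|z|^{r-1/2}$.
\end{proof}

The second lemma is the Mellin--Parseval formula for the cosine.

\begin{lemma}\label{lem2}
For $g\in C_c^\infty(0,\infty)$, $c>0$, $Y>0$ and $\theta\in\C$,
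$$
\frac1{2\pi\ii}\int_{(c)}\Gamma(z)\cos\big(\tfrac12\pi z+\theta\big)\widehat g(1-z)Y^{-z}\dd z=\int_0^\infty g(w)\cos(Yw+\theta)\dd w.
$$
\end{lemma}

\begin{proof}
In the Cahen--Mellin integral
\begin{equation}\label{cahen}
\frac1{2\pi\ii}\int_{(c)}\Gamma(z)\zeta^{-z}\dd z=\ee^{-\zeta}\qquad(\re\zeta>0),
\end{equation}
take $\zeta=\ee^{-\ii\tau}Yw$ with $|\tau|<\pi/2$, and integrate against $g(w)\dd w$. This gives
$$
\frac1{2\pi\ii}\int_{(c)}\Gamma(z)\ee^{\ii\tau z}\widehat g(1-z)Y^{-z}\dd z=\int_0^\infty g(w)\exp(-\ee^{-\ii\tau}Yw)\dd w.
$$
Since $\Gamma(z)\ee^{\ii\tau z}\ll|z|^{c-1/2}$ uniformly in $\tau$ and $\widehat g$ decays rapidly, we may let $\tau\to\pm\pi/2$. Multiply the two resulting identities by $\frac12\ee^{\pm\ii\theta}$ and add.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Put $T:=x^{1/(2A)}$ and $f(w):=2Aw^{2A(1+a)-1}\varphi(w^{2A})$. With $u=w^{2A}$ we have $f(w)\dd w=u^a\varphi(u)\dd u$, so $\widehat\varphi(1-s)=\widehat f(1-z)$. For $j=0,1$ and $Y>0$ let
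$$
J_j(Y):=\int_0^\infty\frac{f(w)}{(Yw)^j}\cos\big(Yw+k\pi+\tfrac12j\pi\big)\dd w.
$$
Then $S_{\varphi,0}(x)=\sum_nb_n\mu_n^aJ_0(\rho_nT)$. The function $f$ is supported where $w\asymp1$, on an interval of length $\ll L^{-1}$, and $f^{(p)}\ll_pL^p$. Integrating by parts $p$ times and $r-j$ times respectively, we get
\begin{equation}\label{parts}
\widehat f(1-z)\ll_pL^{-1}(L/|z|)^p,\qquad J_j(Y)\ll L^{-1-j}(L/Y)^r.
\end{equation}
The first bound holds for every $p\ge0$, in any fixed vertical strip.

By Mellin inversion,
$$
\sum_{n\ge1}a_n\varphi\Big(\frac{\lambda_n}x\Big)=\frac1{2\pi\ii}\int_{(\sigma)}\phi(s)\widehat\varphi(s)x^s\dd s,
$$
and by (A2) we have $\phi(1-s)=\omega h^{-s}H(z)\psi(s)$. Thus all poles of $\phi$ lie in the strip $1-\sigma<\re s<\sigma$, and by Lemma \ref{lem1} $\phi$ grows at most polynomially on its edges. Inside the strip, (A3) and Stirling's formula give $\phi(s)\ll\ee^{O(|s|)}$ for large $|s|$, so the growth is polynomial there too by the Phragm\'en--Lindel\"of principle. We may therefore move the integral to $\re s=1-\sigma$. The residues add up to $M_\varphi(x)$. Replacing $s$ by $1-s$, expanding $\psi$, and using $(h\mu_nx)^{-s}=(h\mu_nx)^a(\rho_nT)^{-z}$, we obtain
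\begin{equation}\label{dual}
S_\varphi(x)=\frac{\omega(hx)^{1+a}}{2Ah}\sum_{n\ge1}b_n\mu_n^aI(\rho_nT),
\end{equation}
where
$$
I(Y):=\frac1{2\pi\ii}\int_{(r)}H(z)\widehat f(1-z)Y^{-z}\dd z.
$$

Now insert Lemma \ref{lem1}. By Lemma \ref{lem2} with $g=f$, the term with $\Gamma(z)$ contributes $e_0J_0(Y)$. By the same lemma with $g(w)=f(w)/w$ and the variable $z-1$, the term with $\Gamma(z-1)$ contributes $e_1J_1(Y)$. For the remainder, use \eqref{parts} with $p=0$ when $|z|\le L$ and with $p=r$ when $|z|>L$. Its contribution is
$$
\ll\frac1{LY^r}\int_{(r)}|z|^{r-5/2}\min\{1,(L/|z|)^r\}\,|\mathrm dz|\ll L^{-5/2}(L/Y)^r.
$$
With the bound \eqref{parts} for $J_1$, this proves that
\begin{equation}\label{key}
I(Y)=e_0J_0(Y)+O\big(L^{-2}(L/Y)^r\big)\qquad(Y>0).
\end{equation}
Finally, $\sum_n|b_n|\mu_n^{-\vartheta}\rho_n^{-r}\ll\sum_n|b_n|\mu_n^{-\sigma}<\infty$. Hence \eqref{parts}--\eqref{key} give
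$$
S_\varphi(x)=\frac{\omega e_0}{2Ah}(hx)^{1+a}S_{\varphi,0}(x)+O\Big(\frac{x^{1-\vartheta}}{LT}\Big(\frac LT\Big)^{r-1}\Big),
\qquad S_{\varphi,0}(x)\ll\frac1L\Big(\frac LT\Big)^r.
$$
For $x\ge X$ we have $T\ge\delta L$, and both assertions follow. \qed

\begin{remark}
The leading term of Stirling's formula alone gives \eqref{key} with $L^{-3/2}$ in place of $L^{-2}$. That would be enough for Theorems \ref{thm2}--\ref{thm4}. The second term is used only to reach the stated error in Theorem \ref{thm1}.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

Below, $o(1)$ refers to $X\to\infty$. Put $T_0:=X^{1/(2A)}=\delta L$, and for $T\ge T_0$ let
$$
V(T):=\sum_{n\ge1}\gamma_nJ_0(\rho_nT),\qquad\gamma_n:=\frac{|b_1|}{b_1\mu_1^{\ii\xi}}\,b_n\mu_n^a.
$$
Thus $|\gamma_n|=|b_n|\mu_n^{-\vartheta}$ and $\gamma_1>0$. The series converges uniformly by \eqref{parts}, and Theorem \ref{thm1} gives
\begin{equation}\label{V}
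V(T)=\frac{2Ah}{(hx)^{1-\vartheta}}\cdot\frac{S_\varphi(x)}{\varsigma(\mu_1hx)^{\ii\xi}}+O(L^{-2})\qquad(x=T^{2A}).
\end{equation}
We average over half a period of the lowest frequency. Set
$$
\ell:=\frac\pi{\rho_1},\qquad\E g(T):=\frac1\ell\int_{-\ell/2}^{\ell/2}g(T+t)\dd t.
$$
For $\rho>0$, the operator $\E$ multiplies $\cos(\rho T+\theta)$ by $\frac2\pi\chi(\rho/\rho_1)$, where $\chi(v):=v^{-1}\sin(\pi v/2)$. Note that $\chi(1)=1$ and $|\chi(v)|\le1/v$.

\begin{lemma}\label{lem3}
Fix $C>0$ and let $X$ be large. If $T=(j-\kappa)\ell$ with $j\in\Z$ and $N\ell/2\le T-T_0\le C$, then
$$
(-1)^j\re\E^NV(T)\ge\tfrac15(2/\pi)^N\gamma_1L^{-1}.
$$
\end{lemma}

\begin{proof}
Averaging term by term, and writing $w=u^{1/(2A)}$, we have
$$
\Big(\frac\pi2\Big)^N\E^NV(T)=\int_0^\infty\varphi(u)u^a\sum_{n\ge1}\gamma_n\,\chi\Big(\frac{\rho_nw}{\rho_1}\Big)^N\cos(\rho_nTw+k\pi)\dd u.
$$
On the support of $\varphi$, both $u^a$ and $w$ are $1+o(1)$. Each cosine has modulus at most $\cosh\pi\eta$. By \eqref{N}, the terms with $n\ge2$ therefore have total modulus at most $(\frac14+o(1))\gamma_1\cosh\pi\eta$. The term $n=1$ is $\gamma_1\cos(\rho_1Tw+k\pi)+o(1)$. Since $\rho_1T+\kappa\pi=j\pi$,
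$$
(-1)^j\re\cos(\rho_1Tw+k\pi)=\cos\big(\rho_1T(w-1)\big)\cosh\pi\eta\ge\tfrac12\cosh\pi\eta,
$$
because $\rho_1T|w-1|\le\rho_1\delta/(2A)+o(1)\le1+o(1)<\pi/3$. The lemma follows, as $\varphi\ge0$, $\int\varphi\ge L^{-1}$ and $\frac12-\frac14>\frac15$.
\end{proof}

The range $N\ell/2\le T-T_0\le N\ell/2+2\ell$ contains points $(j-\kappa)\ell$ with $j$ of either parity. Moreover, $\E^NV(T)$ is an average of $V$ against a probability measure on $[T-N\ell/2,T+N\ell/2]$. So there are $T_\pm\in[T_0,T_0+(N+2)\ell]$ with
$$
\pm\re V(T_\pm)\ge\tfrac15(2/\pi)^N\gamma_1L^{-1}.
$$
The points $x_\pm:=T_\pm^{2A}$ satisfy
$$
0\le x_\pm-X\le\big(2A(N+2)\ell+o(1)\big)X^{1-1/(2A)}\le c_0X^{1-1/(2A)},
$$
and \eqref{V} gives the required inequalities, with $\frac65c_1-o(1)$ in place of $c_1$. \qed

\section{Proof of Theorem \ref{thm3}}

Take $\delta=2A/\rho_1$, and fix $\varphi_0$ and an integer $q>2A(R+|1+a|)$. Let $\mathcal I:=[T_0,T_0+(N+q+1)\ell]$, and suppose that $\sum_na_n\varphi(\lambda_n/T^{2A})=0$ for all $T\in\mathcal I$. Then $S_\varphi=-M_\varphi$ at these points, and \eqref{V} gives $V=P+O(L^{-2})$ on $\mathcal I$, where $P(T)$ is a fixed multiple of
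$$
\int_{|s|=R}\phi(s)\widehat\varphi(s)T^{2A(s-1-a)}\dd s.
$$
On the circle $\widehat\varphi(s)\ll L^{-1}$, so $P^{(q)}=o(L^{-1})$ on $\mathcal I$ by the choice of $q$. Let $T$ be the first point of the form $(j-\kappa)\ell$ with $T\ge T_0+N\ell/2$. A $q$-th difference is bounded by $\ell^q$ times the supremum of the $q$-th derivative, so
$$
\sum_{p=0}^q(-1)^p\binom qp\re\E^NV(T+p\ell)=o(L^{-1}).
$$
By Lemma \ref{lem3}, however, all terms of this sum have the same sign and are $\gg L^{-1}$ in size. This is a contradiction for large $X$.

Hence $a_n\varphi(\lambda_n/T^{2A})\ne0$ for some $n$ and some $T\in\mathcal I$. For this $n$ we have $|\lambda_n-X|\le c_2X^{1-1/(2A)}$, with $c_2>0$ independent of $X$, which is the first assertion. The second follows on applying the first with $X=\lambda_n+2c_2\lambda_n^{1-1/(2A)}$ for large $n$. \qed

\end{document}
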